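\documentclass[11pt]{article}
\usepackage{amssymb, amsmath, amsthm}
\usepackage[left=1in,top=1in,right=1in]{geometry}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}
\allowdisplaybreaks
\newcommand{\one}{\mathbf{1}}

\title{On sharp packing bounds for convex geometric graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Let $G$ be a convex geometric graph with cyclic chromatic number $k$. We prove that edge-disjoint copies of $G$ can cover $\min\{1,4/k\}\binom{n}{2}-O(n)$ edges of the complete convex geometric graph $K_n$. For every $k$, both the leading constant and the order of the error term are best possible. For $k\geq 5$ this answers a question of Nie, Surya, and Zeng, and for $k\leq 4$ it reduces the number of uncovered edges in their packing theorem from $o(n^2)$ to $O(n)$. We also show that an ordered graph with interval chromatic number at most $3$ can be packed so that $O(n\log n)$ edges stay uncovered. The constructions are explicit.
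\end{abstract}

\section{Introduction}\label{sec:intro}
Edge-disjoint copies of a fixed graph can fill a large complete graph very efficiently. Extending Kirkman's theorem on triangles~\cite{Kirkman}, Wilson~\cite{Wilson76} showed that $K_n$ splits exactly into copies of a given graph whenever $n$ is large and the obvious divisibility conditions hold. The admissible values of $n$ have bounded gaps, so for every $n$ there is a packing that misses only $O(n)$ edges. We study how much of this survives when the copies must respect a cyclic order.

By a \emph{convex geometric graph}, or \emph{cgg}, we mean a graph whose vertices are cyclically ordered; one may picture them on a circle, with the edges drawn as chords. An \emph{embedding} of a cgg $G$ in a cgg $H$ is an injection $V(G)\to V(H)$ that preserves the cyclic order and sends edges to edges. Its image is a \emph{copy} of $G$, and a family of edge-disjoint copies is a \emph{$G$-packing} of $H$. We write $K_n$ for the complete cgg on $\mathbb{Z}_n$, where the \emph{length} of an edge is the cyclic distance between its ends. If some $G$-packing of $K_n$ leaves $o(n^2)$ edges uncovered, then $G$ is called \emph{packable}. Throughout, $G$ has at least one edge, and implied constants depend only on $G$.

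Cranston, Nie, Verstra\"ete, and Wesolek~\cite{CNVW} introduced this notion and classified the packable plane Hamiltonian cgg's. They observed that the plane cycle $C_k$ is not packable for $k\geq5$ because its edges are too short on average. They also gave explicit packings with $O(n)$ uncovered edges for particular graphs, such as $C_4$.

A general result was obtained by Nie, Surya, and Zeng~\cite{NSZ}. It involves the \emph{cyclic chromatic number} $\chi_c(G)$, the least number of independent sets of cyclically consecutive vertices that partition $V(G)$. Using Farkas' lemma and the R\"odl nibble~\cite{Rodl}, they proved that $G$ is packable if $\chi_c(G)\leq4$. For $\chi_c(G)=k\geq5$, they asked whether a $(1-o(1))4/k$ fraction of the edges of $K_n$ can always be covered \cite[Section~6]{NSZ}. Our main result answers this question and strengthens their theorem.

\begin{theorem}\label{main}
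If $G$ is a cgg with $\chi_c(G)=k$, then $K_n$ has a $G$-packing that covers at least
\[\min\left\{1,\frac4k\right\}\binom n2-O(n)\]
edges. In particular, if $\chi_c(G)\leq4$, then all but $O(n)$ edges can be covered.
\end{theorem}

Neither term of this bound can be improved. This follows by keeping track of the linear term in the average length argument of~\cite{CNVW}.

\begin{theorem}\label{sharp}
For every $k\geq2$ there is a cgg $G$ with $\chi_c(G)=k$ such that, for all large $n$, every $G$-packing of $K_n$ covers at most $\min\{1,4/k\}\binom n2-n/2$ edges.
\end{theorem}

To prove Theorem~\ref{main}, we let the color classes of $G$ move around a circle at constant integer speeds. We show that if no edge length occurs too often during these motions, then they can be converted into a packing with only a linear loss (see Lemma~\ref{motion_lemma}). The conversion is algebraic and takes the place of the nibble. We then write down two motions for each $k$, and check that a suitable mixture of them works for every $G$.

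The algebraic step also applies to \emph{ordered graphs}, whose vertices are linearly ordered. Embeddings and packings now respect the linear order, and the \emph{interval chromatic number} $\chi_<(G)$ is the least number of independent intervals that partition $V(G)$. The next result improves the bound $o(n^2)$ in \cite[Theorem~1.3]{NSZ}.

\begin{theorem}\label{ordered}
If $G$ is an ordered graph with $\chi_<(G)\leq3$, then the complete ordered graph $K_n$ has a $G$-packing that covers all but $O(n\log n)$ edges.
\end{theorem}

Several ingredients come from earlier work. Rotating base copies in $\mathbb{Z}_n$ is the method of~\cite{CNVW}. From~\cite{NSZ} we take the ideas of clustering each color class, averaging over cyclic shifts of the classes, and passing to blowups. Our algebraic step is a variant of Wilson's vector space construction for lowering the index of a design~\cite{Wilson74}; see also~\cite{BD}. There the size of the blowup grows with the design, whereas we need it to stay bounded.

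Section~\ref{sec:motions} reduces the packing problem to the construction of motions. Theorems~\ref{main}, \ref{sharp}, and~\ref{ordered} are proved in Sections~\ref{sec:main}, \ref{sec:sharp}, and~\ref{sec:ordered}. Section~\ref{sec:remark} contains two further consequences and open questions.

\section{Motions of convex geometric graphs}\label{sec:motions}
Let $G$ have $m$ edges and vertices $1,\dots,r$, listed in order. For a positive integer $\kappa$, a \emph{motion} of $G$ on the circle of length $\kappa$ is a family of functions $x_v(t)=a_v+s_vt$, one for each vertex $v$, with $a_v,s_v\in\mathbb{Z}$, such that
\begin{itemize}
\item $x_1(t)\leq\dots\leq x_r(t)<x_1(t)+\kappa$ for all $0<t<1$; and
\item $s_u\neq s_v$ for every edge $uv$.
\end{itemize}
For an edge $uv$ with $u<v$, the function $x_v-x_u$ maps $(0,1)$ onto an open interval $I_{uv}\subseteq(0,\kappa)$ with integer endpoints and length $|I_{uv}|=|s_v-s_u|$. The \emph{load} of the motion is the function
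\begin{equation}\label{eq:load}
\Lambda(x)=\frac1m\sum_{uv\in E(G)}\frac{\one_{I_{uv}}(x)+\one_{I_{uv}}(\kappa-x)}{|I_{uv}|},\qquad 0<x\leq\kappa/2.
\end{equation}
It is the probability density of the length, measured on the circle, of a random edge at a random time. The load of a finite list of motions is the average of their loads. Repetitions are allowed, so any rational convex combination of such loads is again the load of a list. Since the intervals $I_{uv}$ are open, an upper bound on the load at all non-integers in $(0,\kappa/2)$ holds on the whole of $(0,\kappa/2]$.

The purpose of this section is to prove the following lemma.

\begin{lemma}\label{motion_lemma}
Suppose a list of motions of $G$ on the circle of length $\kappa$ has load at most a rational number $\Delta$. Then $K_n$ has a $G$-packing that covers at least $n^2/(\kappa\Delta)-O(n)$ edges, where the implied constant may also depend on the list and on $\Delta$.
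\end{lemma}

We first allow copies to overlap a bounded number of times. A \emph{$\lambda$-fold $G$-packing} of $H$ is a finite multiset of embeddings of $G$ in $H$ in which every edge of $H$ is used at most $\lambda$ times. The \emph{blowup} $H[q]$ is obtained by replacing each vertex of $H$ with $q$ consecutive vertices, and each edge with a complete bipartite graph. The next lemma removes the overlaps. It is essential that $q$ does not depend on $H$.

\begin{lemma}\label{index_lemma}
For every cgg $G$ and positive integer $\lambda$, there is a positive integer $q=q(G,\lambda)$ with the following property. If a cgg $H$ has a $\lambda$-fold $G$-packing $\mathcal{F}$, then $H[q]$ has a $G$-packing with $q^2|\mathcal{F}|/\lambda$ copies. The same holds for ordered graphs.
\end{lemma}

\begin{proof}
Put $\mu=(2\lambda)^r$, $d=\mu m$, and $q=\mu^d$. Repeating every member of $\mathcal{F}$ exactly $\mu/\lambda$ times gives a $\mu$-fold packing $\mathcal{F}'$. Factor $\mu$ into powers of distinct primes, and let $R$ be the product of the finite fields of these orders, so that $|R|=\mu$. Each field has at least $2^r$ elements. Hence there are $\rho_1,\dots,\rho_r\in R$ whose pairwise differences are units.

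An edge of $H$ shares a member of $\mathcal{F}'$ with at most $\mu(m-1)<d$ other edges. So we can greedily color $E(H)$ with colors from $[d]$ such that the edges used by any one member have distinct colors. Orient the edges of $H$ arbitrarily. At each edge, give the members that use it distinct \emph{labels} from $R$.

Identify the $q$ vertices that replace $p\in V(H)$ with $\{p\}\times R^d$, in any order. If $(p,p')$ is an oriented edge of color $c$, we say that the edge of $H[q]$ joining $(p,A)$ and $(p',B)$ \emph{lies over} $(p,p')$ and has \emph{value} $B_c-A_c$.

Fix $f\in\mathcal{F}'$. For each color $c$ we define maps $\alpha_c,o_c:V(G)\to R$. If $f$ uses an oriented edge $(f(u),f(v))$ of color $c$, and has label $\gamma$ there, set $\alpha_c(v)=\rho_u$ and $o_c(v)=\gamma$. In all other cases set $\alpha_c(w)=\rho_w$ and $o_c(w)=0$. For $X,Y\in R^d$ with $\sum_cY_c=0$, define
\[f_{X,Y}(w)=\Bigl(f(w),\ \bigl(X_c+\alpha_c(w)Y_c+o_c(w)\bigr)_{c\in[d]}\Bigr).\]
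Its first coordinate is $f$, so $f_{X,Y}$ is an embedding of $G$ in $H[q]$. There are $\mu^{2d-1}=q^2/\mu$ choices of $(X,Y)$.

Consider an edge $uv$ of $G$ such that $(f(u),f(v))$ is an oriented edge of color $c_0$. Since $\alpha_{c_0}(u)=\alpha_{c_0}(v)$, the value of the edge $f_{X,Y}(u)f_{X,Y}(v)$ is the label of $f$ at $(f(u),f(v))$. Therefore an edge of $H[q]$ used by one of our embeddings determines $f$, through its value and the edge of $H$ that it lies over. It then determines $u$ and $v$. For each $c\neq c_0$ the difference $\alpha_c(v)-\alpha_c(u)$ is a unit, so subtracting the $c$-th coordinates of the two ends recovers $Y_c$. The relation $\sum_cY_c=0$ recovers $Y_{c_0}$, and then either end recovers $X$.

Thus the embeddings $f_{X,Y}$ are pairwise edge-disjoint. Their number is $|\mathcal{F}'|q^2/\mu=q^2|\mathcal{F}|/\lambda$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{motion_lemma}]
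Let $L$ be the number of motions in the list. Choose a positive integer $S$ divisible by the denominator of $\Delta$ and by all the numbers $|I_{uv}|$ arising from the list. Put $\lambda=S^2Lm\Delta$, and take $q=q(G,\lambda)$ from Lemma~\ref{index_lemma}. For large $n$, let $T=\lfloor n/(q\kappa)\rfloor$ and $N=\kappa T$. We construct a $\lambda$-fold $G$-packing $\mathcal{F}$ of $K_N$.

For each motion in the list and each pair of integers $(\tau,z)$ with
\[S(r+1)\leq\tau\leq ST-S(r+1)\qquad\text{and}\qquad 0\leq z<SN,\]
write $t=\tau/(ST)$ and define the integers
\[y_v=z+STx_v(t)=z+STa_v+s_v\tau,\qquad F(v)=\lfloor y_v/S\rfloor+v.\]
Note that $\min\{t,1-t\}\geq(r+1)/T$. We have $F(1)<\dots<F(r)$. The affine function $x_1+\kappa-x_r$ has integer coefficients and is positive on $(0,1)$, so its value at $t$ is at least $\min\{t,1-t\}$. This gives $y_r\leq y_1+SN-S(r+1)$, and hence $F(r)<F(1)+N$. Consequently the reduction $f$ of $F$ modulo $N$ is an embedding of $G$ in $K_N$, and we put it in $\mathcal{F}$. In total,
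\begin{equation}\label{eq:size}
|\mathcal{F}|\geq LS^2N(T-2r-2).
\end{equation}

Fix a motion, an edge $uv$ with $u<v$, a vertex $p\in\mathbb{Z}_N$, and $\delta\in[N-1]$. We claim that the number of pairs $(\tau,z)$ for which $f(u)=p$ and $f(v)=p+\delta$ is at most
\begin{equation}\label{eq:count}
S^2\,\one_{I_{uv}}(\delta/T)/|I_{uv}|.
\end{equation}
For such a pair we have $F(v)-F(u)=\delta$. If $i,j\in\{0,\dots,S-1\}$ are the residues of $y_u,y_v$ modulo $S$, then
\begin{equation}\label{eq:difference}
S(\delta-v+u)+j-i=y_v-y_u=ST(a_v-a_u)+(s_v-s_u)\tau.
\end{equation}
Since $s_v-s_u$ divides $S$, it divides $j-i$, which leaves $S^2/|I_{uv}|$ possibilities for $(i,j)$. Each possibility determines $\tau$ by \eqref{eq:difference}. It also determines $z$, because $y_u\equiv S(p-u)+i\pmod{SN}$. Moreover, \eqref{eq:difference} shows that $\delta/T$ is within $r/T$ of $x_v(t)-x_u(t)$. The latter point lies in $I_{uv}$, at distance at least $(r+1)/T$ from both endpoints. So no pair exists unless $\delta/T\in I_{uv}$, and the claim follows.

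Now take an edge of $K_N$ of length $\delta$. Sum \eqref{eq:count} over all motions, all edges of $G$, and the two orientations of this edge, which correspond to $\delta$ and $N-\delta$. By \eqref{eq:load}, the edge is used at most $S^2Lm\Lambda(\delta/T)\leq\lambda$ times, where $\Lambda$ is the load of the list. Hence $\mathcal{F}$ is a $\lambda$-fold packing.

By Lemma~\ref{index_lemma} and \eqref{eq:size}, some $G$-packing of $K_N[q]$ covers at least
\[\frac{mq^2|\mathcal{F}|}{\lambda}\geq\frac{q^2N(T-2r-2)}{\Delta}=\frac{n^2}{\kappa\Delta}-O(n)\]
edges. As $qN\leq n$, the cgg $K_N[q]$ embeds in $K_n$.
\end{proof}

\section{Proof of Theorem~\ref{main}}\label{sec:main}
Theorem~\ref{main} follows from Lemma~\ref{motion_lemma} and the next statement.

\begin{lemma}\label{load_lemma}
Let $k\geq4$, and let $G$ be a cgg with $\chi_c(G)\leq k$. Then some list of motions of $G$ on the circle of length $k$ has load at most $1/2$.
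\end{lemma}

\begin{proof}[Proof of Theorem~\ref{main}]
Apply Lemma~\ref{load_lemma} with $k=\max\{4,\chi_c(G)\}$. Lemma~\ref{motion_lemma}, with $\kappa=k$ and $\Delta=1/2$, gives a packing that covers at least $2n^2/k-O(n)=\frac4k\binom n2-O(n)$ edges.
\end{proof}

It remains to prove Lemma~\ref{load_lemma}. Partition the vertices $1,\dots,r$, after a cyclic relabeling, into successive independent intervals $V_1,\dots,V_k$, some of which may be empty. Put $h=\lfloor k/2\rfloor$. An edge between $V_i$ and $V_j$ has \emph{type} $l\in[h]$ if $i$ and $j$ are at distance $l$ in $\mathbb{Z}_k$. Let $w_l$ be the proportion of edges of $G$ that have type $l$.

We describe motions by the gaps between the parts. Let $g_1,\dots,g_k$ be affine functions of $t$ with integer coefficients, positive on $(0,1)$, and with sum $k$. Indices are taken modulo $k$. Call $g_{i+1}+\dots+g_{i+l}$ an \emph{$l$-block}, and suppose that no $l$-block with $l\in[h]$ is constant. For each $j\in\mathbb{Z}_k$, placing all vertices of $V_i$ at $g_{j+1}+\dots+g_{j+i-1}$ defines a motion of $G$. Let
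\[\varphi_l=\frac1k\sum_I\frac{\one_I}{|I|},\]
where $I$ runs over the images of $(0,1)$ under the $k$ $l$-blocks. Take an edge $uv$ of type $l$ with $u<v$. As $j$ varies, either $x_v-x_u$ or $k-(x_v-x_u)$ runs over all $l$-blocks. So the list of these $k$ motions has load
\begin{equation}\label{eq:gapload}
\sum_{l=1}^hw_l\bigl(\varphi_l(x)+\varphi_l(k-x)\bigr).
\end{equation}
We use two sequences of gaps. From now on, $x$ is a non-integer in $(0,k/2)$.

\medskip\noindent\textbf{The pendulum.} For $k=2h$ and $k=2h+1$ respectively, take the gaps
\[\underbrace{2t,\dots,2t}_{h-1},\ 1-t,\ \underbrace{2-2t,\dots,2-2t}_{h-1},\ 1+t
\qquad\text{and}\qquad
\underbrace{2t,\dots,2t}_{h-1},\ t,\ \underbrace{2-2t,\dots,2-2t}_{h},\ 1+t.\]
A randomly chosen gap is uniform on $(0,2)$. Couplings of uniform variables with constant sum are classical~\cite{GR}, but we must control the longer blocks as well.

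Call the two gaps of slope $\pm1$ \emph{special}. For $l\in[h]$, an $l$-block contains at most one special gap. There are $k-2l$ blocks that contain none, and each has image $(0,2l)$. The $l$ blocks that contain a given special gap, of slope $\varepsilon$, have slopes $4i-2l+2+\varepsilon$ for $i=0,\dots,l-1$. The absolute values of these slopes are $1,3,\dots,2l-1$ in some order. At $t=1/2$, these blocks all equal $l-1/2$ for one special gap and $l+1/2$ for the other. Hence no block is constant, and
\begin{equation}\label{eq:pendulum}
k\varphi_l=\frac{k-2l}{2l}\,\one_{(0,2l)}+\sum_{j=1}^l\frac{\one_{(l-j,\,l+j-1)}+\one_{(l-j+1,\,l+j)}}{2j-1}.
\end{equation}
For the pendulum we write $P_l(x)=\varphi_l(x)+\varphi_l(k-x)$. In particular, $P_1=\frac12\one_{(0,2)}$.

\medskip\noindent\textbf{The dilation.} Take the gaps $t,\dots,t,\ k-(k-1)t$. Among the $l$-blocks, $k-l$ have image $(0,l)$ and $l$ have image $(l,k)$. Writing $D_l(x)$ for the coefficient of $w_l$ in \eqref{eq:gapload}, we obtain
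\begin{equation}\label{eq:dilation}
kD_l(x)=\begin{cases}\dfrac{k-l}{l}+\dfrac{l}{k-l}&\text{if }x<l,\\[2ex] \dfrac{2l}{k-l}&\text{if }x>l.\end{cases}
\end{equation}
Since $l\leq k/2$, this gives $D_l\leq1/l$.

\medskip
The pendulum is well suited to edges of type $1$, and the dilation to the other edges. The following inequalities allow us to combine them.

\begin{lemma}\label{mix_lemma}
Let $\beta=1$ for $k\in\{4,5\}$, let $\beta=2/3$ for $k=6$, and let $\beta=1/2$ for $k\geq7$. Put $Q_l=(1-\beta)P_l+\beta D_l$. Then, for $2\leq l\leq h$,
\begin{equation}\label{eq:mix}
P_l+Q_1\leq1\qquad\text{and}\qquad Q_l\leq\frac12.
\end{equation}
Both inequalities are strict when $k\geq5$.
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{load_lemma}]
Form a list in which the dilation has weight $\beta(1-w_1)$ and the pendulum has the remaining weight. These weights are rational. By \eqref{eq:gapload}, $P_1\leq1/2$, and \eqref{eq:mix}, the load of this list is
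\begin{align*}
\sum_{l=1}^hw_l\bigl(w_1P_l+(1-w_1)Q_l\bigr)
&=w_1^2P_1+w_1\sum_{l\geq2}w_l(P_l+Q_1)+(1-w_1)\sum_{l\geq2}w_lQ_l\\
&\leq\frac{w_1^2}{2}+w_1(1-w_1)+\frac{(1-w_1)^2}{2}=\frac12.\qedhere
\end{align*}
\end{proof}

\begin{proof}[Proof of Lemma~\ref{mix_lemma}]
For $k\leq6$, formulas \eqref{eq:pendulum} and \eqref{eq:dilation} give the following values.
\[
\renewcommand{\arraystretch}{1.2}
\begin{array}{c|c|ccc|ccc}
k&x\in&P_1&P_2&P_3&D_1&D_2&D_3\\\hline
4&(0,1)&1/2&1/6&&5/6&1/2&\\
 &(1,2)&1/2&5/6&&1/6&1/2&\\\hline
5&(0,1)&1/2&7/60&&17/20&13/30&\\
 &(1,2)&1/2&1/2&&1/10&13/30&\\
 &(2,5/2)&0&23/30&&1/10&4/15&\\\hline
6&(0,1)&1/2&5/36&1/15&13/15&5/12&1/3\\
 &(1,2)&1/2&13/36&11/45&1/15&5/12&1/3\\
 &(2,3)&0&1/2&31/45&1/15&1/6&1/3
\end{array}
\]
For $k\in\{4,5\}$ we have $Q_l=D_l$, and \eqref{eq:mix} can be read from the table. For $k=6$, the values of $Q_1$ on the three intervals are $67/90$, $19/90$, and $2/45$. Also $Q_2\leq4/9$ and $Q_3\leq61/135$. The assertion follows in this case too.

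Now let $k\geq7$, and let $\varphi_l$ be as in \eqref{eq:pendulum}. The two intervals with $j=1$ are disjoint, so
\[\varphi_l\leq\frac1{2l}+\frac2k\sum_{j=2}^l\frac1{2j-1}.\]
The right side is at most $29/84$ for $l=2$, and at most $67/210$ for $l=3$. For $l\geq4$, the inequality $k\geq2l$ bounds it by $\frac1l\bigl(\frac12+\frac13+\frac{l-2}5\bigr)\leq\frac{37}{120}$. Therefore
\begin{equation}\label{eq:Pbounds}
P_2\leq\frac{29}{42}\qquad\text{and}\qquad P_l<\frac23\quad\text{for }l\geq3.
\end{equation}

We check the first inequality in \eqref{eq:mix}. Suppose $x<1$. Then $k\varphi_l(x)=\frac{k-2l}{2l}+\frac1{2l-1}$. Also $k\varphi_l(k-x)$ equals $\frac1{2l-1}$ if $k=2l$, and vanishes otherwise. As $l\geq2$, it follows that
\[kP_l(x)\leq\frac k{2l}-1+\frac2{2l-1}<\frac k4.\]
Since $D_1\leq1$, we have $Q_1\leq3/4$, and so $P_l(x)+Q_1(x)<1$. Suppose instead that $x>1$. Then $D_1(x)=\frac2{k(k-1)}\leq\frac1{21}$, so $Q_1(x)\leq\frac{23}{84}$. By \eqref{eq:Pbounds}, $P_l(x)+Q_1(x)\leq\frac{29}{42}+\frac{23}{84}<1$.

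For the second inequality we need $P_l+D_l<1$. When $l\geq3$, this follows from \eqref{eq:Pbounds} and $D_l\leq1/3$. When $l=2$ and $x<2$, we have $\varphi_2(k-x)=0$, so $P_2(x)+D_2(x)\leq\frac{29}{84}+\frac12<1$. When $l=2$ and $x>2$, we have $D_2(x)=\frac4{k(k-2)}\leq\frac4{35}$, so $P_2(x)+D_2(x)\leq\frac{29}{42}+\frac4{35}<1$.
\end{proof}

\section{Proof of Theorem~\ref{sharp}}\label{sec:sharp}
\begin{proof}[Proof of Theorem~\ref{sharp}]
For $k=2$, take two crossing edges. For $k=3$, take the two triangles formed by alternate vertices of a hexagon. In each case $\chi_c(G)=k$ and no edge of $G$ joins consecutive vertices. So the $n$ edges of length $1$ in $K_n$ are never covered.

For $k\geq4$, take the plane cycle $C_k$, whose edges join consecutive vertices. It has cyclic chromatic number $k$. Suppose a packing covers $M>0$ edges. The edge lengths in each copy sum to at most $n$, so the covered edges have total length at most $Mn/k$. On the other hand, $K_n$ has at most $n$ edges of each length. Writing $M=an+b$ with $0\leq b<n$, we see that the total length is at least
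\[\sum_{i=1}^M\lceil i/n\rceil=\frac{M^2}{2n}+\frac M2+\frac{b(n-b)}{2n}\geq\frac{M^2}{2n}+\frac M2.\]
Hence $M\leq2n^2/k-n=\frac4k\binom n2-(1-2/k)n\leq\frac4k\binom n2-n/2$.
\end{proof}

\section{Proof of Theorem~\ref{ordered}}\label{sec:ordered}
\begin{proof}[Proof of Theorem~\ref{ordered}]
Let $G$ have $m$ edges and vertices $1<\dots<r$. It suffices to find $\lambda=\lambda(G)$ such that the ordered complete graph on $[N]$ has a $\lambda$-fold $G$-packing $\mathcal{F}$ with
\begin{equation}\label{eq:goal}
m|\mathcal{F}|/\lambda\geq N^2/2-O(N\log N).
\end{equation}
Indeed, we can then apply Lemma~\ref{index_lemma} with $N=\lfloor n/q\rfloor$.

Let $V_1<V_2<\dots$ be a partition of $V(G)$ into $\chi_<(G)$ independent intervals. To a nondecreasing tuple of integers $(x_1,x_2,\dots)$ we associate the increasing map that sends $v\in V_i$ to $x_i+v$. If $\chi_<(G)=2$, take all pairs $1\leq x_1\leq x_2\leq N-r$. An edge of $K_N$ is the image of a given edge of $G$ at most once, so \eqref{eq:goal} holds with $\lambda=m$.

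Now let $\chi_<(G)=3$. Let $a$, $b$, and $c$ be the numbers of edges between $V_1$ and $V_2$, between $V_1$ and $V_3$, and between $V_2$ and $V_3$. We have $a,c>0$, since otherwise two parts could be merged.

Suppose $b>0$. Here we follow the recursion of \cite[Section~5]{NSZ}, with $\lambda=abc$. Put $s=ab+ac+bc$ and $T=\lfloor N/s\rfloor$, and stop if $T=0$. Otherwise choose successive intervals $I_1,I_2,I_3$ in $[N]$ of sizes $abT$, $acT$, and $bcT$. Take all triples with
\[x_1+x_2+x_3\equiv0\pmod T\qquad\text{and}\qquad x_i,\,x_i+r\in I_i\quad(i=1,2,3).\]
A pair in $I_1\times I_2$ is the image of a given edge between $V_1$ and $V_2$ for at most $bc$ triples, so it is used at most $abc$ times. The same bound holds for $I_1\times I_3$ and $I_2\times I_3$. There are $a^2b^2c^2T^2-O(N)$ triples, so their contribution to the left side of \eqref{eq:goal} is $abc(a+b+c)T^2-O(N)$. Up to $O(N)$, this is the number of pairs in $[N]$ that do not lie within a single $I_i$. Repeat the construction inside each $I_i$. Interval sizes shrink by a factor of at most $1-1/s$, so there are $O(\log N)$ levels. The intervals at one level are disjoint, so each level loses $O(N)$. This proves \eqref{eq:goal}.

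If $b=0$, these intervals degenerate, and we give a direct construction with $\lambda=ac$. Let $N'=N-r$, and for $z\in[N']$ put
\[u_z=\left\lfloor\min\left\{\frac za,\frac{N'-z}c\right\}\right\rfloor-2r.\]
Whenever $u_z>0$, take the $acu_z$ triples $(x,z,N'-x')$ with $x\in[au_z]$, $x'\in[cu_z]$, and $x\equiv x'\pmod{u_z}$. These triples are nondecreasing, and their maps take values in $[N]$.

If $p<p'$ is the image of an edge between $V_1$ and $V_2$, then
\[cp+ap'\leq acu_z+az+(a+c)r\leq aN'-2acr+(a+c)r\leq aN'.\]
If it is the image of an edge between $V_2$ and $V_3$, then $cp+ap'>cz+a(N'-cu_z)\geq aN'$. So no pair is used in both ways. A given pair is the image of a given edge for at most $c$ triples in the first case, and at most $a$ triples in the second. Thus every pair is used at most $ac$ times. Finally, the positive numbers $u_z$ sum to $N^2/(2(a+c))-O(N)$, and $m=a+c$. This gives \eqref{eq:goal}.
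\end{proof}

\section{Final remarks}\label{sec:remark}
\noindent 1. Let $\chi_c(G)=k\geq5$. If $w_1<1$, the strict inequalities in Lemma~\ref{mix_lemma} give a list whose maximum load is less than $1/2$. So a fraction $4/k+\varepsilon$ of the edges can be covered for large $n$, where $\varepsilon=\varepsilon(G)>0$. Thus $4/k$ can be the right constant for $G$ only if, in every partition into $k$ independent intervals, all edges join neighboring parts.

\medskip

\noindent 2. The bound $O(n)$ on the uncovered edges also holds for the cgg's with many long edges in \cite[Theorem~1.2]{NSZ}. For these graphs, \cite[Section~4]{NSZ} provides a perfect fractional packing of some $K_M$. In other words, there is a random injective placement of the parts of $G$ on $V(K_M)$, preserving their cyclic order, under which a random edge of $G$ lands on a uniformly random edge of $K_M$. The probabilities solve a rational linear system, so they may be taken rational.

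On the circle of length $\kappa=M!$, consider the points $i(j+t)$ for $i\in[M]$. For fixed $j\in\{0,\dots,\kappa-1\}$, these points never collide while $0<t<1$. We may therefore identify them with $V(K_M)$ in cyclic order, and each placement yields a motion of $G$. When $j$ and $t$ are uniform, the difference of any two of the points is uniform on the circle. So the resulting list has load at most $2/\kappa$, and Lemma~\ref{motion_lemma} gives a packing covering $n^2/2-O(n)$ edges.

\medskip

\noindent 3. We do not know whether the logarithm in Theorem~\ref{ordered} is needed, nor the right analogue of $4/k$ for ordered graphs. To get an upper bound, consider the monotone path on $k$ vertices, and cut $K_n$ into $h=\lfloor k/2\rfloor$ nearly equal intervals. Every copy has at least $k-h$ of its $k-1$ edges inside the intervals, which together contain a $1/h+o(1)$ fraction of all edges. So a packing covers at most a $(k-1)/\lfloor k^2/4\rfloor+o(1)$ fraction of the edges. Can this fraction be attained asymptotically by every ordered graph with interval chromatic number $k$?

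\begin{thebibliography}{9}

\bibitem{BD} F.~C. Bowditch and P.~J. Dukes.
Local balance in graph decompositions. arXiv:2002.08895.

\bibitem{CNVW} D.~W. Cranston, J.~Nie, J.~Verstra\"ete, and A.~Wesolek.
On asymptotic packing of geometric graphs. arXiv:2111.03933.

\bibitem{GR} N.~Gaffke and L.~R\"uschendorf.
On a class of extremal problems in statistics.
\emph{Math. Operationsforsch. Statist. Ser. Optim.}, 12:123--135, 1981.

\bibitem{Kirkman} T.~P. Kirkman.
On a problem in combinations.
\emph{Cambridge and Dublin Math. J.}, 2:191--204, 1847.

\bibitem{NSZ} J.~Nie, E.~Surya, and J.~Zeng.
On asymptotic packing of convex geometric and ordered graphs. arXiv:2207.11624.

\bibitem{Rodl} V.~R\"odl.
On a packing and covering problem.
\emph{European J. Combin.}, 6:69--78, 1985.

\bibitem{Wilson74} R.~M. Wilson.
Constructions and uses of pairwise balanced designs.
\emph{Math. Centre Tracts}, 55:18--41, 1974.

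\bibitem{Wilson76} R.~M. Wilson.
Decompositions of complete graphs into subgraphs isomorphic to a given graph.
\emph{Congr. Numer.}, 15:647--659, 1976.

\end{thebibliography}
\end{document}
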